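\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title[Half-shuffles and operator-valued independences]{Half-shuffle equations for all\\ operator-valued independences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operator-valued free and boolean moment-cumulant relations are known to be half-shuffle fixed point equations. We extend this result to every operator-valued independence, with any finite number $d$ of conditional expectations. We first classify these independences. All of them are assembled from an operator-valued version of Hasebe's three-state product, and for $d=1$ there are exactly four. We then show that one explicit half-shuffle equation relates moments and cumulants in each case. The same method classifies the scalar-valued independences with $d$ states, without any positivity assumption: the tensor product is the only further ingredient. This extends Muraki's theorem from one state to any number of states.
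\end{abstract}
\keywords{operator-valued probability theory, shuffle algebra, half-shuffles, universal products, conditional independences, cumulants}
\subjclass{46L53, 46L54, 16T30}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to determine all the operator-valued independences and to write the moment-cumulant relation of each as a half-shuffle fixed point equation.

\subsection{Motivation and overview}

Ebrahimi-Fard and Patras \cite{EP1,EP2} discovered that scalar free, boolean and monotone cumulants are three logarithms of the moments in one shuffle algebra. Gilliers \cite{G} carried this picture over to operator-valued probability spaces. His main result states that the moments $E$, the free cumulants $k$ and the boolean cumulants $b$ satisfy
\begin{equation}\label{eq:source}
E=1+k\prec E=1+E\succ b
\end{equation}
in a shuffle algebra built on the insertion of words.

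Many independences lie outside the scope of \eqref{eq:source}, notably those involving several states. The first is the conditional freeness of Bo\.zejko, Leinert and Speicher \cite{BLS}; see \cite{Boca} for an operator-valued version. Hasebe later introduced conditionally monotone independence \cite{H1}. He then found a product for triples of states, called indented or $\alpha$-free, which contains both, and he developed its scalar cumulants \cite{H2}. Shuffle descriptions have been obtained one at a time in the scalar case: in \cite{EP3} for conditional freeness and in \cite{CE} for conditionally monotone independence.

To treat \emph{all} independences, one has to know what they are. For one scalar state, the work of Speicher \cite{Sp97}, Ben Ghorbal and Sch\"urmann \cite{BGS} and Muraki \cite{Mur} shows that there are five. Manzel and Sch\"urmann \cite{MS} set up the axioms for $d$ states and $m$ faces, and pointed out that the classification is open in this generality. Gerhold and Var\v{s}o \cite{GV} made substantial progress for one state and two faces. To our knowledge, no classification was known for two or more states, nor in the operator-valued setting.

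We solve this problem for one face and every $d$, under Muraki's axioms, in both the scalar and the operator-valued settings. The answer is that Hasebe's product cannot be extended in an essential way. Each state $\varphi^k$ delegates the evaluation of nested variables to two states $\varphi^{\lambda(k)}$ and $\varphi^{\rho(k)}$, and associativity forces these two to delegate exactly as $\varphi^k$ does. In the shuffle group, the two states are joined by a translate of a one-parameter subgroup. Averaging the shuffle adjoint action along this path sends the cumulants of $\varphi^k$ to its boolean cumulants. The two equations in \eqref{eq:source} correspond to constant paths.

Some of our tools are borrowed. Comparing the highest coefficients of different bracketings, after doubling a letter if necessary, goes back to \cite{Sp97,Mur}; see also \cite{GV}. The equations defining our products are a multilinear form of the subordination equations, as in \cite{Len,JL}, arranged according to the pattern found by Hasebe \cite{H2}. Mixtures of independences, such as those of \cite{JL,GJ}, are in general not iterates of one associative binary product, and we do not consider them.

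\subsection{Operator-valued independences}

Let $B$ be a unital complex algebra. A \emph{$B$-algebra} is a $B$-bimodule $\A$ with an associative product given by a bimodule map $\A\otimes_B\A\to\A$. No unit is required. A \emph{$d$-state space over $B$} is a $B$-algebra with a tuple $\varphi=(\varphi^1,\dots,\varphi^d)$ of bimodule maps $\A\to B$. We put $\varphi^0=0$ and $[d]=\{1,\dots,d\}$. The free product $\A_1\sqcup_B\A_2$ is the direct sum of the alternating tensor products of $\A_1$ and $\A_2$ over $B$.

Let $f:B\to B'$ be a unital algebra morphism. A \emph{morphism above $f$} from $(\A,\varphi)$ to a space $(\A',\psi)$ over $B'$ is an algebra morphism $g$ such that $g(bab')=f(b)g(a)f(b')$ and $\psi^k\circ g=f\circ\varphi^k$ for all $k$.

\begin{definition}\label{def:ind}
An \emph{operator-valued independence with $d$ states} assigns to every $B$, and to every pair $(\A_1,\varphi_1)$, $(\A_2,\varphi_2)$ of $d$-state spaces over $B$, a $d$-state space $(\A_1\sqcup_B\A_2,\varphi)$, written $\varphi=\varphi_1\odot\varphi_2$, subject to four axioms.
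\begin{enumerate}
\item[(I1)] If $g_1,g_2$ are morphisms above $f$, so is $g_1\sqcup g_2$.
\item[(I2)] $(\varphi_1\odot\varphi_2)\odot\varphi_3=\varphi_1\odot(\varphi_2\odot\varphi_3)$.
\item[(I3)] $\varphi$ restricts to $\varphi_i$ on $\A_i$.
\item[(I4)] $\varphi^k(a_1a_2)=\varphi_1^k(a_1)\varphi_2^k(a_2)$ and $\varphi^k(a_2a_1)=\varphi_2^k(a_2)\varphi_1^k(a_1)$ for $a_i\in\A_i$.
\end{enumerate}
A \emph{scalar independence} is such a rule given for $B=\C$ only.
\end{definition}

Scalar independences with one state are Muraki's natural products. With $d$ states, they are the products of \cite{MS} with one face that satisfy (I4).

Cumulants are defined as in \cite{Leh,HS,MS}. For $a\in\A$, let $N.a$ be the sum of the $N$ copies of $a$ in the $N$-fold free product of $\A$. We shall see that
\begin{equation}\label{eq:dot}
(\varphi^{\odot N})^k(N.a_1\cdots N.a_n)
\end{equation}
is a polynomial in $N$. The \emph{cumulant} $\kappa^k(a_1,\dots,a_n)$ is the coefficient of $N$. The usual free and boolean cumulants \cite{Sp98} are additive, so they are instances of this definition.

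\begin{definition}
A pair of maps $\lambda,\rho:[d]\to\{0\}\cup[d]$ is \emph{admissible} if
\[
(\lambda(j),\rho(j))=(\lambda(k),\rho(k))\qquad\text{whenever } j\in\{\lambda(k),\rho(k)\}\text{ and }j\neq0 .
\]
\end{definition}

The pair attached to an independence is read off words of three letters:
\begin{equation}\label{eq:three}
\begin{aligned}
\varphi^k(a_1a_2a_1')&=\varphi_1^k\big(a_1\varphi_2^{\rho(k)}(a_2)a_1'\big)+\varphi_1^k(a_1)\,(\varphi_2^k-\varphi_2^{\rho(k)})(a_2)\,\varphi_1^k(a_1'),\\
\varphi^k(a_2a_1a_2')&=\varphi_2^k\big(a_2\varphi_1^{\lambda(k)}(a_1)a_2'\big)+\varphi_2^k(a_2)\,(\varphi_1^k-\varphi_1^{\lambda(k)})(a_1)\,\varphi_2^k(a_2').
\end{aligned}
\end{equation}

\subsection{Outline}

Section \ref{sec:series} introduces the shuffle group and its adjoint action $f\mapsto f\{G\}$. In Section \ref{sec:construction} we construct, for each admissible pair, an independence $\odot_{\lambda,\rho}$ satisfying \eqref{eq:three}. Section \ref{sec:classification} shows that the list is complete.

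\begin{theorem*}[Theorems \ref{thm:scalar} and \ref{thm:ov}]
The operator-valued independences with $d$ states are exactly the products $\odot_{\lambda,\rho}$. A scalar independence with $d$ states is the tensor product on some subset of the states and a product $\odot_{\lambda,\rho}$ on the others.
\end{theorem*}

Section \ref{sec:mc} contains the extension of \eqref{eq:source}.

\begin{theorem*}[Theorem \ref{thm:main}]
For every operator-valued independence, the moments $E^k$ and the cumulants $\kappa^k$ satisfy
\[
E^k=1+E^k\succ\int_0^1\kappa^k\Big\{\exp_\star\big(s\kappa^{\rho(k)}-s\kappa^{\lambda(k)}\big)\star E^{\lambda(k)}\Big\}\,ds,\qquad k\in[d],
\]
where $E^0=1$ and $\kappa^0=0$. This system determines each of the two families from the other.
\end{theorem*}

The proofs rely on two outside results, stated in Section \ref{sec:coefficients}: the coefficient theorem of \cite{MS} and Muraki's theorem. Corollary \ref{cor:positive} also uses known properties of the conditionally free product.

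\section{The shuffle group of operator-valued series}\label{sec:series}

We only need the values of the products of \cite{G} on a single word. This section defines them directly, using multilinear series in the spirit of \cite{Dyk}, and proves the few identities required later. In the scalar case these identities belong to the calculus of \cite{EP2,EP3}.

\subsection{Series and half-shuffles}

Fix a $B$-bimodule $X$. A \emph{series} $f$ consists of a scalar $f(\emptyset)$ and of bimodule maps $X^{\otimes_Bn}\to B$ for $n\geq1$. Its value on a word $w=(x_1,\dots,x_n)$ is written $f(w)$. Let $\g$ be the set of series with $f(\emptyset)=0$, and let $\G=1+\g$. Juxtaposition denotes the Cauchy product, $(fg)(w)=\sum_{w=uv}f(u)g(v)$.

For $f\in\g$ and $G\in\G$, define $f\{G\}\in\g$ by
\begin{equation}\label{eq:brace}
f\{G\}(w)=\sum_{1=i_1<\dots<i_p=n}f\big(x_{i_1}G(w_1),\dots,x_{i_{p-1}}G(w_{p-1}),x_{i_p}\big).
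\end{equation}
We call the $x_{i_t}$ the \emph{selected} letters. The \emph{gap} $w_t$ is the possibly empty word strictly between $x_{i_t}$ and $x_{i_{t+1}}$. The difference $f\{G\}(w)-f(w)$ involves $f$ and $G$ only on words shorter than $w$. We refer to this property as \emph{triangularity}.

\begin{definition}
For $f\in\g$ and $G,H\in\G$, set
\[
f\prec G=f\{G\}\,G,\qquad G\succ f=f\,G,\qquad G\star H=H+H\,(G-1)\{H\}\,H .
\]
\end{definition}

Thus $(G\star H)(w)$ is the sum, over all subsets of letters of $w$, of the value of $G$ on the subset, with $H$ evaluated on all the gaps including the two outer ones. To compare with \cite{G}, associate with a series $f$ the operators
\[
(b_0,\dots,b_n)\mapsto f(b_0x_1b_1,x_2b_2,\dots,x_nb_n).
\]
Elements of $\G$ then extend to horizontal morphisms and elements of $\g$ to infinitesimal morphisms, and $\prec,\succ,\star$ become the products used there. Since $G\succ f\{G\}=f\prec G$, the series $f\{G\}$ is the operator-valued form of the shuffle adjoint action $G^{\star-1}\succ f\prec G$.

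Let $\beta(G)\in\g$ be the solution of $G=1+G\succ\beta(G)$, that is, of $G=\sum_{p\geq0}\beta(G)^p$. The map $\beta:\G\to\g$ is a bijection. It sends moments to boolean cumulants.

\subsection{The group law}

\begin{lemma}\label{lem:group}
$(\G,\star)$ is a group with unit $1$, and
\begin{equation}\label{eq:cocycle}
f\{G\}\{H\}=f\{G\star H\},\qquad \beta(G\star H)=\beta(G)\{H\}+\beta(H).
\end{equation}
\end{lemma}

\begin{proof}
In $f\{G\}\{H\}(w)$, we select a subset $S$ of letters and then a subset $S'\subset S$. Fix $S'$. In each gap $v$ of $S'$, the sum over the letters of $S$ lying in $v$ gives $(G\star H)(v)$. This proves the first identity.

For $f,g\in\g$ we have $(fg)\{H\}=f\{H\}\,H\,g\{H\}$, the middle factor coming from the gap between the letters read by $f$ and those read by $g$. With $h=\beta(G)\{H\}$, it follows that $G\star H=\sum_{p\geq0}H(hH)^p$. The inverse of this series for the Cauchy product is $1-\beta(H)-h$, which gives the second identity.

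Associativity follows from \eqref{eq:cocycle}, and $1$ is clearly a unit. By triangularity, the equation $\beta(G)\{H\}=-\beta(H)$ has a solution $G$ for every $H$. So every element has a left inverse.
\end{proof}

Right multiplication by $G$ extends to a linear operator $M$ on all series, and $M-\mathrm{id}$ raises the valuation. Therefore
\[
G^{\star s}=\sum_{p\geq0}\binom sp(M-\mathrm{id})^p(1)
\]
is a polynomial in $s$ on each word, and it is the $s$-th power of $G$ when $s\in\mathbb N$. The usual rules for powers extend to all $s$ by polynomiality. Put $\log_\star G=\frac{d}{ds}G^{\star s}|_{s=0}$. The difference $(\log_\star G)(w)-G(w)$ involves only shorter words, so $\log_\star:\G\to\g$ is a bijection. Its inverse is the shuffle exponential $\exp_\star$, and $G^{\star s}=\exp_\star(s\log_\star G)$. All integrals below are integrals of polynomials.

All these operations commute with pull-backs along bimodule maps $X'\to X$ and are compatible with morphisms $B\to B'$.

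\section{The independence attached to an admissible pair}\label{sec:construction}

Throughout this section $(\lambda,\rho)$ is admissible. We first define an associative convolution on $\G^d$. We then show that it yields a product of $d$-state spaces.

\subsection{The convolution}

For $E=(E^1,\dots,E^d)\in\G^d$ we put $E^0=1$. Let $E_1,E_2\in\G^d$ and write $\beta_i^j=\beta(E_i^j)$. For $k\in[d]$, triangularity gives a unique solution $\Omega_1,\Omega_2\in\G$ of
\begin{equation}\label{eq:omega}
\beta(\Omega_1)=\beta_2^{\rho(k)}\{\Omega_2\},\qquad \beta(\Omega_2)=\beta_1^{\lambda(k)}\{\Omega_1\}.
\end{equation}
We define $E_1*E_2\in\G^d$ by
\begin{equation}\label{eq:conv}
\beta\big((E_1*E_2)^k\big)=\beta_1^k\{\Omega_1\}+\beta_2^k\{\Omega_2\}.
\end{equation}
This operation takes a simple form in the coordinates
\begin{equation}\label{eq:coord}
U_k(E)=E^{\rho(k)}\star(E^{\lambda(k)})^{\star-1},\qquad r_k(E)=\beta(E^k)\big\{(E^{\lambda(k)})^{\star-1}\big\}.
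\end{equation}

\begin{proposition}\label{prop:semidirect}
The convolution $*$ is associative, and
\[
U_k(E_1*E_2)=U_k(E_1)\star U_k(E_2),\qquad r_k(E_1*E_2)=r_k(E_1)\{U_k(E_2)\}+r_k(E_2).
\]
\end{proposition}

\begin{proof}
Let $\Theta,\Psi$ be the components of $E_1*E_2$ of indices $\lambda(k),\rho(k)$, and define $\Theta_i,\Psi_i$ likewise for $E_i$. By admissibility, \eqref{eq:conv} holds with the same $\Omega_1,\Omega_2$ when $k$ is replaced by $\lambda(k)$ or $\rho(k)$; for the index $0$ both sides vanish. Using \eqref{eq:omega} and \eqref{eq:cocycle}, we get
\begin{gather*}
\beta(\Theta)=\beta(\Omega_2)+\beta(\Theta_2)\{\Omega_2\}=\beta(\Theta_2\star\Omega_2),\\
\beta(\Psi)=\beta(\Psi_1)\{\Omega_1\}+\beta(\Omega_1)=\beta(\Psi_1\star\Omega_1),\\
\beta(\Theta_1\star\Omega_1)=\beta(\Omega_2)+\beta(\Omega_1)=\beta(\Psi_2\star\Omega_2).
\end{gather*}
The first and third lines give
\[
\Omega_2\star\Theta^{\star-1}=\Theta_2^{\star-1},\qquad \Omega_1\star\Theta^{\star-1}=\Theta_1^{\star-1}\star U_k(E_2).
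\]
The formula for $U_k$ now follows from $\Psi=\Psi_1\star\Omega_1$. The formula for $r_k$ follows by applying $\{\Theta^{\star-1}\}$ to \eqref{eq:conv}.

These two formulas form a semidirect product law, which is associative. Finally, the series $r_k(E)$, $k\in[d]$, determine $E$, by triangularity of the system $\beta(E^k)=r_k(E)\{E^{\lambda(k)}\}$.
\end{proof}

\subsection{The product of two spaces}

Let $(\A_1,\varphi_1)$ and $(\A_2,\varphi_2)$ be $d$-state spaces over $B$, and let $X=\A_1\oplus\A_2$. We only consider words whose letters lie in $\A_1\cup\A_2$. Let $E_i^k(x_1,\dots,x_n)$ be $\varphi_i^k(x_1\cdots x_n)$ if all the letters lie in $\A_i$, and $0$ otherwise.

\begin{proposition}\label{prop:existence}
The formula $\varphi^k(x_1\cdots x_n)=(E_1*E_2)^k(x_1,\dots,x_n)$ defines an operator-valued independence $\odot_{\lambda,\rho}$, and this independence satisfies \eqref{eq:three}.
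\end{proposition}

\begin{proof}
Fix $k$ and put $\eta_i^j=\beta_i^j\{\Omega_i\}$. The series $\beta_i^j$ vanishes on words containing a letter of the other algebra. Hence $\eta_i^j$ vanishes unless the first and last letters lie in $\A_i$. By \eqref{eq:omega}, $\Omega_1$ vanishes on non-empty words that begin or end in $\A_1$.

We must first check that the formula is unchanged when two adjacent letters of the same algebra are multiplied. By symmetry, take $a,a'\in\A_1$. For words $u,v$, set
\[
\partial f(u|v)=f(u,aa',v)-f(u,a,a',v),\qquad Df(u|v)=\partial f(u|v)-f(u,a)f(a',v).
\]
Expanding $G=\sum_p\beta(G)^p$ gives
\begin{equation}\label{eq:partial}
\partial G(u|v)=\sum_{u=u_1u_2,\ v=v_1v_2}G(u_1)\,D\beta(G)(u_2|v_1)\,G(v_2).
\end{equation}
Since $\partial E_1^j=0$, induction on the length yields $D\beta_1^j=0$. We now prove, by induction on $|u|+|v|$ and for all $a,a'$, that
\[
\partial\eta_2^j=0,\qquad D\eta_1^j=0,\qquad \partial\Omega_1=\partial\Omega_2=0 .
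\]
In a non-zero term of $\eta_2^j$, the letters $a,a'$, or the letter $aa'$, lie inside one gap. The induction hypothesis for $\Omega_2$ gives $\partial\eta_2^j=0$.

In a non-zero term of $\eta_1^j(u,a,a',v)$, the letters $a,a'$ are either both in one gap or both selected, because no gap can begin or end in $\A_1$. By the induction hypothesis for $\Omega_1$, terms of the first kind cancel those of $\eta_1^j(u,aa',v)$ in which $aa'$ lies in a gap. By $D\beta_1^j=0$, the remaining terms of $\partial\eta_1^j(u|v)$ add up to $\eta_1^j(u,a)\,\eta_1^j(a',v)$. So $D\eta_1^j=0$.

As $\eta_2^j(u,a)=\eta_2^j(a',v)=0$, we also have $D\eta_2^j=0$. Then \eqref{eq:omega} and \eqref{eq:partial} give $\partial\Omega_1=\partial\Omega_2=0$, which completes the induction. For the same reason $D(\eta_1^k+\eta_2^k)=0$, so $\partial(E_1*E_2)^k=0$ and $\varphi^k$ is well defined.

Axiom (I1) is clear. The boolean cumulant series $\eta_1^k+\eta_2^k$ equals $\beta_i^k$ on words in $\A_i$, which gives (I3). It vanishes on $(a_1,a_2)$ and $(a_2,a_1)$, which gives (I4). On $(a_1,a_2,a_1')$ it equals $\beta_1^k\big(a_1\varphi_2^{\rho(k)}(a_2),a_1'\big)$. This gives the first line of \eqref{eq:three}, and the second is symmetric.

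Finally, pull back the moments of the two sides of (I2) to $\A_1\oplus\A_2\oplus\A_3$. We obtain $(E_1*E_2)*E_3$ and $E_1*(E_2*E_3)$, which agree by Proposition \ref{prop:semidirect}.
\end{proof}

\section{Classification of independences}\label{sec:classification}

We first reduce the operator-valued problem to the scalar one. We then show that a scalar independence is determined by certain leading terms, and we compute these terms by increasing length.

\subsection{Universal coefficients}\label{sec:coefficients}

We use the following two results.

\begin{theorem*}[Manzel--Sch\"urmann {\cite[Theorem 4.2]{MS}}]
Consider a rule on $d$-state spaces over $\C$ satisfying \textup{(I1)--(I3)}, and a word $x_1\cdots x_n$ alternating between $\A_1$ and $\A_2$. Then $\varphi^k(x_1\cdots x_n)$ is a linear combination of products $\varphi^{l_1}(M_1)\cdots\varphi^{l_p}(M_p)$. Here each $M_t$ is a word in letters of a single algebra, and each $x_i$ is used exactly once in the product. The coefficients do not depend on the spaces or on the elements $x_i$.
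\end{theorem*}

\begin{theorem*}[Muraki \cite{Mur}]
The scalar independences with one state are the tensor, free, boolean, monotone and antimonotone products.
\end{theorem*}

In the first theorem, the letters of $M_t$ may appear in any order and the blocks may cross. Neither can happen in the operator-valued case. Let $\pi$ be a non-crossing partition whose blocks each lie in one algebra, and let $l:\pi\to[d]$. We write $\varphi_{\pi,l}(x_1,\dots,x_n)$ for the usual nested moment \cite{Sp98} in which each block $W$ is evaluated with $\varphi^{l(W)}$.

\begin{lemma}\label{lem:nc}
For an operator-valued independence and an alternating word, $\varphi^k(x_1\cdots x_n)$ is a linear combination of the $\varphi_{\pi,l}(x_1,\dots,x_n)$, with scalar coefficients independent of $B$, of the spaces and of the $x_i$. In particular, the independence is determined by its restriction to $B=\C$.
\end{lemma}

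\begin{proof}
Take symbols $y$ and $x_1,\dots,x_n$, the latter coloured alternately by $1$ and $2$. Define \emph{terms} recursively. A term is a finite, possibly empty, string whose items are $y$ or brackets
\[
\langle x_{i_1}u_1x_{i_2}\cdots u_{p-1}x_{i_p}\rangle_l ,
\]
where $p\geq1$, $l\in[d]$, the $u_t$ are terms and the displayed $x$'s have the same colour. Let $\mathcal B$ be the span of the terms, with concatenation as product. Let $\A_c$ be the span of the strings $u_0x_{i_1}u_1\cdots x_{i_p}u_p$ with $p\geq1$ and with displayed $x$'s of colour $c$. Define
\[
\Phi_c^l(u_0x_{i_1}\cdots x_{i_p}u_p)=u_0\langle x_{i_1}\cdots x_{i_p}\rangle_l\,u_p .
\]
Given two spaces over an algebra $B$, any choice of images for $y$ and the $x_i$ extends uniquely to a pair of morphisms above one map $\mathcal B\to B$. By (I1), it suffices to study $P=(\Phi_1\odot\Phi_2)^k(x_1\cdots x_n)\in\mathcal B$.

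The substitution $y\mapsto0$ fixes $P$, so $y$ does not occur in $P$. The substitution $x_i\mapsto2x_i$ doubles $P$, so $x_i$ occurs exactly once in each term of $P$.

The substitutions $x_i\mapsto x_iy$ and $x_{i+1}\mapsto yx_{i+1}$ agree on $x_1\cdots x_n$, hence on $P$. Each sends a term of $P$ to a term from which the original is recovered by deleting $y$. So they agree on each term of $P$. Erasing the brackets, we see that $x_{i+1}$ immediately follows $x_i$. Thus each term of $P$ is a bracketing of $x_1\cdots x_n$, that is, a labelled non-crossing partition.

For $B=\C$ and free algebras, the $\varphi_{\pi,l}$ are distinct monomials in independent variables. This gives the last assertion.
\end{proof}

\subsection{Leading parts}

From here to the end of Section \ref{sec:admissibility}, $\odot$ is a scalar independence. We regard $\varphi$ as a linear map with values in the algebra $V=\C^d$, with pointwise product, unit $\one$ and basis $e_1,\dots,e_d$. The \emph{opposite} rule $\varphi_2\odot\varphi_1$ is again an independence.

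We evaluate iterated products on words with distinct letters, taken in free algebras. For a word $u$ in a single algebra, we write $[u]\in V$ for its moment. The coordinates of these moments are independent variables. The \emph{length} of a word is the number of its maximal runs of letters from one algebra. The \emph{leading part} of $\varphi(w)$ is its part of degree one in each $\varphi_i$ whose algebra occurs in $w$. We write $\simeq$ for equality of leading parts.

For three algebras, we denote the two sides of (I2) by $(12)3$ and $1(23)$. The following rule will be used without further mention.

\begin{lemma}
Suppose that $w$ involves $\A_1,\A_2,\A_3$ and that a letter of $\A_1$ is adjacent to a letter of $\A_2$. Then the leading part of $\varphi(w)$ is obtained by substituting leading parts of $\chi=\varphi_1\odot\varphi_2$ into the leading part of $\chi\odot\varphi_3$. The same holds for $1(23)$ if a letter of $\A_2$ is adjacent to a letter of $\A_3$.
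\end{lemma}

\begin{proof}
In each monomial of $(\chi\odot\varphi_3)(w)$, one $\chi$-moment contains the two adjacent letters. It has positive degree in both $\varphi_1$ and $\varphi_2$. A second $\chi$-moment would raise one of these degrees to at least two.
\end{proof}

\begin{lemma}\label{lem:unique}
Two scalar independences with the same leading parts on all words in two algebras are equal.
\end{lemma}

\begin{proof}
Assume that they agree on alternating words of length less than $n$, where $n\geq2$. Their iterates then agree on all words with fewer than $n$ letters. Let $w$ be alternating of length $n$, and let $\Delta(\varphi_1,\varphi_2)$ be the difference of the two polynomials $\varphi(w)$.

If $\Delta\neq0$, choose a monomial of $\Delta$ whose bidegree $(r,s)$ has $r+s$ minimal. Then $r+s\geq3$. Passing to the opposites if necessary, we may assume $r\geq2$. Let $M_1,\dots,M_r$ be the words in $\A_1$ appearing in this monomial. Place the letters of $M_t$ in a new algebra with functional $\chi_t$, and put $\chi=\chi_1\odot\cdots\odot\chi_r$.

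In the bracketing $(\chi_1\odot\cdots\odot\chi_{r-1})\odot(\chi_r\odot\varphi_2)$, the word $w$ has length less than $n$, since a letter of $M_r$ is adjacent to a letter of $\A_2$. All the inner moments involve fewer than $n$ letters. So the two independences give the same value. They also give the same moments for $\chi$, and therefore $\Delta(\chi,\varphi_2)=0$.

Extract the part of degree $s$ in $\varphi_2$ and of degree one in each $\chi_t$. By minimality, a monomial of $\Delta$ of degree $s$ in $\varphi_2$ contains at least $r$ moments of $\chi$. It contributes only if these moments involve exactly the letters of $M_1,\dots,M_r$ respectively. In that case it contributes itself, by (I3). So the chosen monomial has coefficient zero, a contradiction.
\end{proof}

\subsection{Words of length three}

We use letters $a,a',a''\in\A_1$, $b,b'\in\A_2$ and $c,c'\in\A_3$. For a map $\rho:[d]\to\{0\}\cup[d]$ and $z\in V$, define $\rho^*z\in V$ by $(\rho^*z)_k=z_{\rho(k)}$, with $z_0=0$.

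\begin{lemma}\label{lem:three}
There are maps $\lambda,\rho:[d]\to\{0\}\cup[d]$ such that
\begin{equation}\label{eq:threescalar}
\begin{aligned}
\varphi(aba')&=[aa']\,\rho^*[b]+[a][a']\,([b]-\rho^*[b]),\\
\varphi(bab')&=[bb']\,\lambda^*[a]+[b][b']\,([a]-\lambda^*[a]).
\end{aligned}
\end{equation}
Moreover $\rho(\rho(k))=\rho(k)$ if $\rho(k)\neq0$, and likewise for $\lambda$.
\end{lemma}

\begin{proof}
There are operators $R_y,R'_y,L_y,L'_y$ on $V$, linear in $y\in V$, such that
\[
\varphi(aba')\simeq R_{[b]}[aa']+R'_{[b]}[a'a],\qquad \varphi(bab')\simeq L_{[a]}[bb']+L'_{[a]}[b'b].
\]
Put $z=[c]$. The two bracketings of $abcb'$ give
\[
[a]\big(R_z[bb']+R_z'[b'b]\big)\simeq R_z\varphi(abb')+R'_z\varphi(b'ab).
\]
Hence, for all $x,y\in V$,
\begin{equation}\label{eq:w1}
x\,R_zy=R_z(xy)+R'_zL'_xy,\qquad x\,R'_zy=R'_zL_xy .
\end{equation}
The two bracketings of $abcb'a'$ give
\[
R_u[aa']+R'_u[a'a]\simeq R_z\varphi(abb'a')+R'_z\varphi(b'a'ab),\qquad u=R_z[bb']+R'_z[b'b].
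\]
Compare in turn the terms in $[aa'][bb']$, in $[aa'][b'b]$ and in $[a'a][b'b]$. Using \eqref{eq:w1} for the last, we find
\begin{equation}\label{eq:w2}
R_{R_zy}=R_zR_y,\qquad R_{R'_zy}=0,\qquad R'_{R'_zy}\,x=R'_zL_xy=x\,R'_zy .
\end{equation}

We claim that $R'=0$. Let $v$ be of the form $R'_zy$. By \eqref{eq:w2}, $R_v=0$ and $R'_v$ is multiplication by $v$. Choose $[b]=[c]=v$. Then $\varphi(b)=\varphi(c)$ and $\varphi(bc)=\varphi(cb)$, so the bracketing $1(23)$ gives
\[
\varphi(aba'ca'')=\varphi(aca'ba'').
\]
In the bracketing $(12)3$, the parts of degree one in $\varphi_1$ of the two sides are $v^2[a'a''a]$ and $v^2[a''aa']$. These moments are independent variables. Hence $v^2=0$, and so $v=0$. Passing to the opposite gives $L'=0$.

Now \eqref{eq:w1} with $y=\one$ shows that $R_z$ is multiplication by $R_z\one$. The two bracketings of $abca'$ give $R_{yz}=R_zR_y$. So each coordinate of $z\mapsto R_z\one$ is a multiplicative linear form on $\C^d$, hence zero or a coordinate. That is, $R_z\one=\rho^*z$ for some map $\rho$. The first identity of \eqref{eq:w2} with $y=\one$ reads $\rho^*\rho^*z=(\rho^*\one)(\rho^*z)$, which is the last assertion.

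The rest of $\varphi(aba')$ is a trilinear expression $Q([a],[b],[a'])$. The two bracketings of $acb$ give
\[
[a][c][b]=[a][b]\,\rho^*[c]+Q([a],[c],[b]).
\]
This proves the first line of \eqref{eq:threescalar}. The statements about $\lambda$ follow by passing to the opposite.
\end{proof}

\subsection{Longer words}

\begin{lemma}\label{lem:four}
There is a set $T\subset\{k:\lambda(k)=\rho(k)=k\}$ such that, with $\gamma=\sum_{k\in T}e_k$,
\[
\varphi(aba'b')\simeq\gamma\,[aa'][bb'],\qquad \varphi(bab'a')\simeq\gamma\,[aa'][bb'].
\]
\end{lemma}

\begin{proof}
Let $g$ be a letter of an additional algebra $\mathcal C$, with $[g]=z$. Insert $g$ in a word $u$ of $\A_i$. At either end of $u$, this multiplies the moment by $z$. In the interior of $u$, by \eqref{eq:threescalar}, it multiplies the leading part by $\rho^*z$ if $\mathcal C$ comes after $\A_i$ in the product, and by $\lambda^*z$ if it comes before.

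We insert $g$ at the five possible places of $aba'b'$. We put $\mathcal C$ first for the leftmost place, last for the rightmost place, and between $\A_1$ and $\A_2$ otherwise.

Suppose that $\varphi^k(aba'b')$ contains, with a non-zero coefficient, the product of the $i$-th and $j$-th coordinates of the two moments in one of the rows below. For each insertion, each bracketing multiplies this coefficient by one of $z_0,\dots,z_d$, and the two factors must agree. We obtain:
\[
\begin{array}{c|ccccc}
 & g\,aba'b' & a\,g\,ba'b' & ab\,g\,a'b' & aba'\,g\,b' & aba'b'\,g\\ \hline
{[aa'],\ [bb']} & k=i & \rho(i)=j & \rho(i)=\lambda(j) & i=\lambda(j) & k=j\\
{[aa'],\ [b'b]} & k=i & \rho(i)=\lambda(j) & \rho(i)=j & i=j & k=\rho(j)\\
{[a'a],\ [bb']} & k=\lambda(i) & i=j & i=\lambda(j) & \rho(i)=\lambda(j) & k=j\\
{[a'a],\ [b'b]} & k=\lambda(i) & i=\lambda(j) & i=j & \rho(i)=j & k=\rho(j)
\end{array}
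\]
Each row forces $i=j=k=\lambda(k)=\rho(k)$. Passing to the opposite gives the same conclusion for $bab'a'$.

Fix $k$ with $\lambda(k)=\rho(k)=k$. We show that if $\varphi_1$ and $\varphi_2$ take values in $\C e_k$, then so does $\varphi_1\odot\varphi_2$. Let $w$ be an alternating word with first letter $a\in\A_1$. Put $\mathcal C$ first and take $[g]=e_k$. One bracketing gives $\varphi(gw)=e_k\,\varphi(w)$, by (I4).

In the other bracketing, $a$ is replaced by $ga$. Since $e_k\,\lambda^*e_k=e_k$, formula \eqref{eq:threescalar} and (I4) show that inserting $g$ anywhere in a word of $\A_1$ leaves its moment unchanged. By the coefficient theorem, $\varphi(gw)=\varphi(w)$. Hence $\varphi(w)\in\C e_k$. If $w$ begins in $\A_2$, we put $\mathcal C$ last and argue with $\rho$.

So $\odot$ restricts to an independence with one state on functionals with values in $\C e_k$. It satisfies $\varphi(aba')=\varphi(aa')\varphi(b)$ and $\varphi(bab')=\varphi(bb')\varphi(a)$. By Muraki's theorem it is the tensor or the free product. The leading part of both words of length four is $[aa'][bb']$ in the first case and $0$ in the second. We let $T$ be the set of those $k$ for which the first case occurs.
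\end{proof}

\begin{lemma}\label{lem:long}
Let $w$ be an alternating word of length $n\geq4$, whose letters in $\A_1$ and $\A_2$ are, from left to right, $a_1,\dots,a_m$ and $b_1,\dots,b_l$. Then $\varphi(w)\simeq\gamma\,[a_1\cdots a_m][b_1\cdots b_l]$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, and we may take $n\geq5$. By the induction hypothesis and Lemma \ref{lem:three}, the leading part of any word of length less than $n$ in two algebras keeps the letters of each algebra in their original order.

Passing to the opposite if necessary, assume that $w$ begins in $\A_1$. Then $m\geq3$ and $m+1<n$. Write
\[
\varphi(w)\simeq\sum_{\sigma,\tau}C_{\sigma,\tau}\big([a_{\sigma(1)}\cdots a_{\sigma(m)}],[b_\tau]\big),\qquad b_\tau=b_{\tau(1)}\cdots b_{\tau(l)},
\]
where $\sigma,\tau$ are permutations and the maps $C_{\sigma,\tau}:V\times V\to V$ are bilinear.

Fix $\sigma$ and $\tau$. Take new algebras $\mathcal P$, with letters $p_1,p_2$, and $\mathcal Q$, with letters $q_2,\dots,q_m$. Let $w'$ be obtained from $w$ by the substitution
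\[
a_{\sigma(1)}\mapsto p_1,\qquad a_{\sigma(2)}\mapsto p_2q_2,\qquad a_{\sigma(t)}\mapsto q_t\quad(t\geq3).
\]
Order the algebras as $(\mathcal Q,\mathcal P,\A_2)$ if $a_{\sigma(2)}$ is the last letter of $w$, and as $(\mathcal P,\mathcal Q,\A_2)$ otherwise. We compute in two ways the term of $\varphi(w')$ in
\[
x=[p_1p_2],\qquad x'=[q_2\cdots q_m],\qquad y=[b_\tau].
\]

First group $\mathcal P$ with $\mathcal Q$. The inner words have $m+1<n$ letters, so their leading parts keep the order. The only permutation of the $a$'s that places $p_1$ before $p_2$ and keeps the $q_t$ in order is $\sigma$. By (I4), the term is $C_{\sigma,\tau}(xx',y)$.

Next group the middle algebra with $\A_2$. The word $w'$ has $n+1$ letters, and at least two adjacent pairs merge. If the middle algebra is $\mathcal Q$, then $q_2$ and $q_3$ each have a neighbour in $\A_2$. If it is $\mathcal P$, the same is true of $p_1$ and $p_2$. So the outer word has length less than $n$. The inner words have at most $n-1$ letters. All the leading parts involved therefore keep the order, and the term vanishes unless $\sigma$ and $\tau$ are both the identity.

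When they are, $w'=p_1(b_1)p_2(q_2b_2q_3\cdots)$. By Lemma \ref{lem:four} and the induction hypothesis,
\[
\varphi(w')\simeq\gamma x\,\varphi(b_1q_2b_2q_3\cdots)\simeq\gamma\,xx'y .
\]
Taking $x'=\one$ concludes the proof.
\end{proof}

\subsection{Admissibility}\label{sec:admissibility}

\begin{lemma}\label{lem:admissible}
The maps $\lambda,\rho$ restrict to an admissible pair on $[d]\setminus T$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:three} and \ref{lem:long}, the two bracketings of $abcb'c'a'$ give
\[
[aa']\,\rho^*\big(\gamma[bb'][cc']\big)=\gamma\,[aa']\,(\rho^*[bb'])\,[cc'].
\]
Hence $\rho^*\gamma=\gamma\,\rho^*\one=\gamma$. So $\rho(k)\in T$ only if $k\in T$, and likewise for $\lambda$.

We now compare the term of $\varphi(acbc'a')$ in $([aa'],[b],[cc'])$ with the term of $\varphi(bcac'b')$ in $([bb'],[a],[cc'])$. Call these variables $(u,v,z)$ in both cases.

In the bracketing $(12)3$, both words have the form $x_1cx_2c'x_3$ with $x_i\in\A_1\sqcup\A_2$. Only two parts of the formula for such a word contribute. The first is the leading part $\gamma\,\varphi(x_1x_2x_3)[cc']$. The second is a trilinear expression $Q'(\varphi(x_1x_3),\varphi(x_2),[cc'])$. The two terms to be compared are thus
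\[
\gamma\,u\,(\rho^*v)\,z+Q'(u,v,z)\qquad\text{and}\qquad\gamma\,u\,(\lambda^*v)\,z+Q'(u,v,z).
\]
They are equal, since $\gamma\,\rho^*v=\gamma v=\gamma\,\lambda^*v$.

In the bracketing $1(23)$, the same two terms are $u\,\rho^*(z\,\lambda^*v)$ and $u\,(\rho^*z)(\lambda^*v)$. Taking $u=z=\one$, we obtain $\lambda(\rho(k))=\lambda(k)$ whenever $\rho(k)\neq0$. Passing to the opposite gives $\rho(\lambda(k))=\rho(k)$ whenever $\lambda(k)\neq0$. Together with the last assertion of Lemma \ref{lem:three}, this is admissibility.
\end{proof}

\subsection{The classification theorems}

\begin{theorem}\label{thm:scalar}
Scalar independences with $d$ states are in bijection with the triples $(T,\lambda,\rho)$, where $T\subset[d]$ and $(\lambda,\rho)$ is an admissible pair on $[d]\setminus T$. The corresponding product is the tensor product on each state in $T$ and is $\odot_{\lambda,\rho}$ on the remaining states.
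\end{theorem}

\begin{proof}
By Proposition \ref{prop:existence}, each triple defines a scalar independence. Lemmas \ref{lem:three} and \ref{lem:four} recover the triple from this product, because the states in $T$ give a crossing term at length four and, by Lemma \ref{lem:nc}, the others do not.

Conversely, a scalar independence yields such a triple by Lemma \ref{lem:admissible}. By (I4) and Lemmas \ref{lem:three} and \ref{lem:long}, the triple determines the leading parts of all words in two algebras. By Lemma \ref{lem:unique}, it determines the independence.
\end{proof}

\begin{theorem}\label{thm:ov}
The map $(\lambda,\rho)\mapsto\odot_{\lambda,\rho}$ is a bijection from the admissible pairs on $[d]$ to the operator-valued independences with $d$ states.
\end{theorem}

\begin{proof}
Injectivity follows from \eqref{eq:three}. The restriction of an operator-valued independence to $B=\C$ is a scalar independence. By Lemma \ref{lem:nc} it has no crossing terms, so $T=\emptyset$. By Theorem \ref{thm:scalar} it agrees with some $\odot_{\lambda,\rho}$ for $B=\C$. By Lemma \ref{lem:nc} again, the two agree for every $B$.
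\end{proof}

The level sets of $k\mapsto(\lambda(k),\rho(k))$ do not interact in $\odot_{\lambda,\rho}$. Each of them contains the non-zero entries of its own value, and is of one of five types, with $i,j\neq0$ and $i\neq j$:
\[
\begin{array}{c|ccccc}
(\lambda,\rho)&(0,0)&(j,j)&(0,j)&(j,0)&(i,j)\\ \hline
\text{type}&\text{boolean}&\text{c-free}&\text{c-monotone}&\text{c-antimonotone}&\text{$\alpha$-free}
\end{array}
\]
Here ``c-'' stands for ``conditionally'', and the names are those of the scalar products in \cite{H2} with the same three-letter rule. In particular, no new phenomenon appears beyond three states.

On a level set with $n$ elements there are $(n+1)^2-1$ possible values other than $(0,0)$. The exponential formula then gives the following count.

\begin{corollary}
The numbers of operator-valued independences with $d$ states have exponential generating function $\exp\big(x+(3x+x^2)e^x\big)$. In the scalar case the generating function is $\exp\big(2x+(3x+x^2)e^x\big)$. For $d=1,2,3,4$, these numbers are $4,24,175,1480$ and $5,33,260,2341$ respectively.
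\end{corollary}

A functional on a $*$-algebra is a \emph{restricted state} if its unital extension is a state. A rule is \emph{positive} if it sends tuples of restricted states to tuples of restricted states. For $d=1$ the next statement is due to Muraki \cite{Mur13}.

\begin{corollary}\label{cor:positive}
A rule on $d$-state spaces over $\C$ satisfying \textup{(I1)--(I3)} is positive if and only if it is one of the products of Theorem \ref{thm:scalar}.
\end{corollary}

\begin{proof}
Assume positivity. For $x,y\in\mathbb R^d$, endow $X\C[X]$ and $Y\C[Y]$ with the evaluations at the points $x_k$ and $y_k$. In the unitization, $\varphi^k((X-x_k)^2)=0$. The Cauchy--Schwarz inequality gives $\varphi^k(XY)=\varphi^k(YX)=x_ky_k$. By the coefficient theorem, $\varphi(ab)$ and $\varphi(ba)$ are fixed bilinear functions of $[a]$ and $[b]$. So (I4) holds, and Theorem \ref{thm:scalar} applies.

Conversely, the tensor product is positive. By \eqref{eq:omega} and \eqref{eq:conv}, the $k$-th component of $\odot_{\lambda,\rho}$ is a function of $(\varphi_1^k,\varphi_1^{\lambda(k)})$ and $(\varphi_2^k,\varphi_2^{\rho(k)})$, and this function is the same for all $k$ and all admissible pairs. The conditionally free product of the unital extensions is a scalar independence with two states, and it preserves positivity \cite{BLS}. By Theorem \ref{thm:scalar} it is the product with $\lambda=\rho\equiv2$. So every component of $\odot_{\lambda,\rho}$ is a conditionally free product. Since $0$ is a restricted state, positivity follows.
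\end{proof}

\begin{remark}
We do not classify the rules that fail (I4); see \cite{GL} for $d=1$. Such a classification would include that of all $d$-dimensional associative algebras. Indeed, for any associative product on $\C^d$, the formula $\varphi(x_1\cdots x_n)=\varphi(x_1)\cdots\varphi(x_n)$ on alternating words satisfies (I1)--(I3). Products with several faces are also outside the scope of this article.
\end{remark}

\section{Operator-valued moment-cumulant relations}\label{sec:mc}

We now combine the classification with the coordinates \eqref{eq:coord}. Let $(\A,\varphi)$ be a $d$-state space over $B$, and take $X=\A$. The moments $E^k(a_1,\dots,a_n)=\varphi^k(a_1\cdots a_n)$ form an element $E\in\G^d$.

\begin{theorem}[Moment-cumulant relations]\label{thm:main}
Let $\odot$ be any operator-valued independence with $d$ states, and let $(\lambda,\rho)$ be its admissible pair. Then \eqref{eq:dot} is a polynomial in $N$, and the cumulants $\kappa^k\in\g$ satisfy
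\begin{equation}\label{eq:main}
E^k=1+E^k\succ\int_0^1\kappa^k\{\Gamma_s^k\}\,ds,\qquad
\Gamma^k_s=\exp_\star\big(s\kappa^{\rho(k)}-s\kappa^{\lambda(k)}\big)\star E^{\lambda(k)},
\end{equation}
for all $k\in[d]$, with $E^0=1$ and $\kappa^0=0$. The path $\Gamma^k$ joins $\Gamma^k_0=E^{\lambda(k)}$ to $\Gamma^k_1=E^{\rho(k)}$. The system \eqref{eq:main} determines the moments from the cumulants, and conversely.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ov}, $\odot=\odot_{\lambda,\rho}$. Pulling back along the diagonal $\A\to\A^{\oplus N}$ shows that \eqref{eq:dot} is the value on $(a_1,\dots,a_n)$ of $E_N^k$, where $E_N$ is the $N$-th power of $E$ for $*$.

Write $U_k=U_k(E)$. By triangularity, there is a unique $c^k\in\g$ such that
\[
r_k(E)=\int_0^1c^k\{U_k^{\star s}\}\,ds .
\]
Proposition \ref{prop:semidirect} and \eqref{eq:cocycle} give $U_k(E_N)=U_k^{\star N}$ and
\[
r_k(E_N)=\sum_{j=0}^{N-1}r_k(E)\{U_k^{\star j}\}=\int_0^Nc^k\{U_k^{\star s}\}\,ds .
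\]
On each word, the right-hand side is a polynomial in $N$ of the form $Nc^k+O(N^2)$. Moreover
\[
\beta(E_N^k)=r_k(E_N)\{E_N^{\lambda(k)}\}.
\]
By induction on the length of words, $E_N^k$ is therefore polynomial in $N$, and $E_N^k=1+Nc^k+O(N^2)$. Hence $c^k=\kappa^k$.

Taking the coefficient of $N$ in $U_k^{\star N}\star E_N^{\lambda(k)}=E_N^{\rho(k)}$ yields $\log_\star U_k=\kappa^{\rho(k)}-\kappa^{\lambda(k)}$. So $\Gamma_s^k=U_k^{\star s}\star E^{\lambda(k)}$, which has the stated endpoints. Finally,
\[
\beta(E^k)=r_k(E)\{E^{\lambda(k)}\}=\int_0^1\kappa^k\{\Gamma_s^k\}\,ds ,
\]
and this is \eqref{eq:main}. On a word $w$, the system expresses $E^k(w)-\kappa^k(w)$ through values on shorter words, which proves the last assertion.
\end{proof}

The pair $(\lambda,\rho)$ first appears at order three, where the boolean cumulants are
\[
\beta(E^k)(a_1,a_2,a_3)=\kappa^k(a_1,a_2,a_3)+\tfrac12\,\kappa^k\big(a_1\,(\kappa^{\lambda(k)}+\kappa^{\rho(k)})(a_2),\,a_3\big).
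\]

\begin{corollary}\label{cor:one}
The operator-valued independences with one state are the free, boolean, monotone and antimonotone ones. Their moment-cumulant relations are, respectively,
\[
E=1+\kappa\prec E,\qquad E=1+E\succ\kappa,\qquad E=\exp_\star(\kappa),\qquad E=\exp_\star(\kappa).
\]
\end{corollary}

\begin{proof}
The four classical products satisfy Definition \ref{def:ind}. By \eqref{eq:three}, they correspond to the four admissible pairs $(1,1)$, $(0,0)$, $(0,1)$ and $(1,0)$. In the first case $\Gamma_s=E$, and $E\succ\kappa\{E\}=\kappa\prec E$. In the second case $\Gamma_s=1$. In the last two cases the relation is the endpoint condition $\Gamma_1=E^{\rho(1)}$.
\end{proof}

The first two relations of Corollary \ref{cor:one} are the equations \eqref{eq:source} of \cite{G}.

\begin{remark}
Take $d=2$. For $\lambda=\rho\equiv2$, equation \eqref{eq:main} reads $\beta(E^1)=\kappa^1\{E^2\}$. For $\lambda\equiv0$ and $\rho\equiv2$, it reads
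\[
\beta(E^1)=\int_0^1\kappa^1\{\exp_\star(s\kappa^2)\}\,ds .
\]
These are operator-valued forms of the conditionally free and conditionally monotone relations of \cite{EP3} and \cite{CE}. For $d=3$, $\rho\equiv2$ and $\lambda\equiv3$, equation \eqref{eq:main} is a shuffle description of the cumulants of \cite{H2}, valid over any algebra $B$.
\end{remark}

\end{document}
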